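\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip\noindent\ignorespaces}
\newcommand{\step}[1]{\head{$\bullet$ #1}}

\title{Existence results for analytic mechanical systems with any number of unilateral contacts and Coulomb friction, and application to rough spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rigid systems with finitely many unilateral contacts, Coulomb friction and real-analytic data. We prove that from every state there starts either a motion without impacts or a Darboux--Keller shock. Under an explicit condition excluding Painlev\'e's paradox, which holds for small friction, it follows that Moreau's formulation of frictional contact dynamics has a solution, whatever the number of contacts. For arbitrary friction coefficients and a pointed friction cone, any prescribed impact law can be followed, with a shock added only when none of its outcomes starts a smooth motion. The main step is a theorem on convex differential inclusions with analytic data: among the solutions issued from a point, there is always one that does not chatter. Its proof uses resolution of singularities, Kakutani's theorem and the theory of maximal Hardy fields.
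\end{abstract}

\noindent{\bf Key-words:} Differential inclusions; Coulomb friction; Multiple impacts; Painlev\'e's paradox; Hardy fields.

\medskip\noindent{\bf MSC:} 34A60; 70F40; 70F35; 12H05.

\section{Introduction}

The acceleration of a system of rigid bodies differs from the applied force by a reaction, which lies in a cone attached to the closed contacts. Without friction this cone is normal to the admissible set, and the resulting second order differential inclusions go back to M.~Schatzman \cite{Sc} and J.J.~Moreau. In \cite{Mo}, Moreau gave a formulation covering Coulomb friction and inelastic impacts together. Its version for several contacts underlies the contact dynamics method \cite{Je}, which is widely used to simulate granular media.

With the notation fixed below, one looks for a locally Lipschitz configuration $q$, a right-continuous velocity $u$ of locally bounded variation, a $\sigma$-finite positive measure $m$ and a reaction $r\in L^1_{\rm loc}(m)$ such that
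\begin{equation}\label{P}
\left\{\begin{array}{l}
q(t)\in Q(t)\ \text{ for all } t,\qquad \dot q=B(q)u\ \text{ a.e.},\\[4pt]
du=f(t,q,u)\,dt+R(r)\,dm,\\[4pt]
r(t)\in\K_{t,q(t)}(u(t))\ \text{ for $m$-a.e. } t,\\[4pt]
q(0)=q_0,\qquad u(0^-)=u_0 .
\end{array}\right.
\end{equation}
Here $Q(t)$ is the admissible set and $R(r)$ is the generalized force produced by $r$. The third line contains the laws of Signorini and Coulomb. At an atom of $m$, it is also the impact law.

For frictionless systems with analytic data and independent constraints, P.~Ballard \cite{Ba} proved existence and uniqueness. F.~Bernicot and A.~Lefebvre-Lepot \cite{BL}, whose paper is our starting point, studied a time-stepping scheme for several moving frictionless constraints, under a positive independence assumption suited to systems of spheres.

With friction, existence was proved for one contact by M.D.P.~Monteiro Marques \cite{MM} and later by L.~Paoli \cite{Pa2}. D.E.~Stewart \cite{St} passed to the limit in a scheme with several contacts, but identified the impact and friction laws of the limit only for one. For analytic data, Ballard and S.~Basseville \cite{BB} treated one particle, and A.~Charles and Ballard \cite{CB} a collection of point particles; see the survey \cite{BC}. M.~Halm and M.~Posa \cite{HP} obtained existence for several contacts in a different model, whose set-valued impact law allows every ordering of the impulses. To our knowledge, no existence theorem for (\ref{P}) is available for general systems with several frictional contacts, even for constant forces and arbitrarily small friction.

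There are two obstacles. First, a prescribed impact law does not survive limits, because two impacts that merge need not form an impact of the same law \cite{Pa1}. It is therefore natural to build the motion event by event, as Ballard does. This requires, from any state, a motion that is free of impacts for a short time. The second obstacle arises here. Without friction, that motion is found by solving a convex problem for each Taylor coefficient. With friction, these problems are neither convex nor always uniquely solvable, and the slip directions make the equations singular at the initial point. We obtain the motion by a topological argument instead.

\head{The framework}
The configuration $q$ lies in a closed analytic submanifold $\mathcal Q$ of a Euclidean space, the velocity $u$ lies in $\R^d$, and $B(q):\R^d\to T_q\mathcal Q$ is linear. The kinetic energy is $|u|^2/2$. A mass matrix $M(q)$ is reduced to this case by taking $M(q)^{1/2}u$ as the velocity, which changes $B$ and $f$.

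Let $g_1,\dots,g_p$ be continuous functions on $\R\times\mathcal Q$, and set
$$Q(t):=\{q:\ g_i(t,q)\ge0\text{ for all }i\},\qquad I(t,q):=\{i:\ g_i(t,q)=0\}.$$
A {\it state} is a triple $(t,q,u)$ with $t\ge0$, $q\in Q(t)$ and $u\in\R^d$. Contact $i$ has a friction coefficient $\mu_i\ge0$, a normal velocity $\nu_i$ and a slip velocity $w_i\in\R^{k_i}$:
$$\nu_i(u):=\partial_tg_i+\langle n_i,u\rangle,\quad n_i:=B^T\nabla_qg_i,\qquad w_i(u):=h_i+H_iu .$$
The vector $h_i$ and the matrix $H_i$ are given functions of $(t,q)$. We usually omit the arguments $(t,q)$. The admissible velocities form the set
$$\C_{t,q}:=\{u:\ \nu_i(u)\ge0\text{ for all }i\in I(t,q)\}.$$

Let $\K_{t,q}$ be the closed convex cone of families $r=(\lambda_i,\sigma_i)_{1\le i\le p}$ with $\lambda_i\geq0$, $\sigma_i\in\R^{k_i}$, $|\sigma_i|\le\mu_i\lambda_i$, and $\lambda_i=0$ for $i\notin I(t,q)$. We put
$$R(r):=\sum_i\big(\lambda_in_i+H_i^T\sigma_i\big),\qquad \|r\|:=\sum_i\lambda_i,$$
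$$\K_{t,q}(u):=\big\{r\in\K_{t,q}:\ \lambda_i\nu_i(u)\le0\ \text{ and }\ \langle\sigma_i,w_i(u)\rangle=-\mu_i\lambda_i|w_i(u)|\ \text{ for all }i\big\}.$$
The last equality is Coulomb's law, with the exact circular cone. For admissible $u$, the inequality means $\lambda_i\nu_i(u)=0$. In (\ref{P}) the right velocity is necessarily admissible, so the jumps obey {\it Moreau's law}
\begin{equation}\label{Moreau}
u^+\in\C_{t,q},\qquad u^+-u^-\in R\big(\K_{t,q}(u^+)\big).
\end{equation}
If all $\mu_i$ vanish, $u^+$ is the projection of $u^-$ on $\C_{t,q}$, as in \cite{BL}.

We use the following assumptions. The last three are understood at every state.
\begin{itemize}
\item[(A1)] The maps $B,f,g_i,h_i,H_i$ are real-analytic near every state.
\item[(A2)] If $r\in\K_{t,q}$ and $R(r)=0$, then $r=0$.
\item[(A3)] If $r\in\K_{t,q}$ and $r\ne0$, then $\lambda_i\langle n_i,R(r)\rangle>0$ for some $i$.
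\item[(A4)] $B$ is bounded. There are a bounded Lipschitz map $e(t,q)\in\R^d$ and a locally bounded function $c(t)$ such that $\nu_i(e)\ge\mu_i|w_i(e)|$ for $i\in I(t,q)$, and $\langle f,u-e\rangle\le c(t)(1+|q|^2+|u|^2)$.
\end{itemize}
Assumption (A2) is the usual pointedness of the friction cone \cite{St}. Assumption (A4) only serves to exclude blow-up. For fixed obstacles ($\partial_tg_i=0$, $h_i=0$) one can take $e=0$.

Assumption (A3) implies (A2). It says that a reaction tends to open at least one of the contacts that carry it, which is what fails in Painlev\'e's paradox. It holds for small friction in the setting of \cite{BL}. Indeed, suppose that the active $n_i$ are nonzero, that $|H_i|\le\kappa|n_i|$, and that
\begin{equation}\label{triangle}
\sum_{i\in I(t,q)}\lambda_i|n_i|\le\gamma\Big|\sum_{i\in I(t,q)}\lambda_in_i\Big|\qquad\text{for all }\lambda_i\ge0.
\end{equation}
Then $\sum\lambda_i\langle n_i,R(r)\rangle\ge(1-\kappa\gamma\max\mu_i)\,|\sum\lambda_in_i|^2$, so (A3) follows from
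\begin{equation}\label{small}
\kappa\,\gamma\,\max_i\mu_i<1 .
\end{equation}
If $H_jn_i=0$ for all active $i,j$, the same computation needs no bound on the $\mu_i$.

\head{Results}
A {\it smooth phase} is an absolutely continuous pair $(q,u)$ on an interval $[t_0,t_1[$, $t_1>t_0$, with $q(t)\in Q(t)$, together with an integrable $r$, such that on $]t_0,t_1[$:
\begin{itemize}
\item $q,u,r$ are analytic, $\dot q=B(q)u$, $\dot u=f+R(r)$ and $r\in\K_{t,q}(u)$;
\item each of the functions $g_i$, $\lambda_i$, $|w_i|$ is identically zero or everywhere positive.
\end{itemize}
A pair $(q,u)$ on $[0,T[$ is {\it regular} if it coincides with a smooth phase on some interval $[t,t+\epsilon[$, for every $t\in[0,T[$. Impacts may then accumulate before a given time, as for a bouncing ball, but not after it.

\begin{thm}\label{thm:Moreau}
Assume (A1) and (A3). For all $q_0\in Q(0)$ and $u_0\in\R^d$, Problem (\ref{P}) has a regular solution on an interval $[0,T[$, where either $T=\infty$ or $(q,u)$ is unbounded. Under (A4), $T=\infty$.
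\end{thm}

For larger friction we need the classical description of an impact by Darboux, Routh and Keller \cite{Ke}, extended to several contacts as in \cite{HP}. A {\it shock} at $(t,q)$ is a Lipschitz path $v:[0,S]\to\R^d$, $S>0$, together with a measurable $r$, such that
$$\dot v(s)=R(r(s)),\qquad r(s)\in\K_{t,q}(v(s)),\qquad\|r(s)\|=1\qquad\text{for a.e. }s.$$
Time and position are frozen, and $s$ is the accumulated normal impulse.

\begin{thm}\label{thm:alt}
Assume (A1). From every state there starts a smooth phase or a shock. If (A3) holds and the velocity is admissible, there starts a smooth phase.
\end{thm}

D.~Baraff \cite{Bar} found a related alternative between forces and impulses for the accelerations at one instant. Theorem \ref{thm:alt} provides a motion on a time interval.

An {\it impact law} is any map $\J$ which assigns to each state a nonempty set
$$\J(t,q,u)\subset\C_{t,q}\cap\big(u+R(\K_{t,q})\big),$$
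with $u\in\J(t,q,u)$ whenever $u\in\C_{t,q}$. No continuity is required. Under (A2), Moreau's law is an example, and so are its variants with restitution (see Step 2 below).

\begin{thm}\label{thm:all}
Assume (A1) and (A2), with arbitrary friction coefficients. Let $\J$ be an impact law, $q_0\in Q(0)$ and $u_0\in\R^d$. There is a regular pair $(q,u)$ on an interval $[0,T[$, with $q$ locally Lipschitz, $u$ of locally bounded variation, $q(0)=q_0$ and $u(0^-)=u_0$, such that at every time $t$ one of the following holds:
\begin{itemize}
\item[(i)] $u(t)\in\J(t,q(t),u(t^-))$;
\item[(ii)] no smooth phase starts from any element of $\J(t,q(t),u(t^-))$, and $u(t)$ is the end of a shock that starts from one of these elements.
\end{itemize}
Either $T=\infty$ or $(q,u)$ is unbounded. Under (A3), case (ii) never occurs. Under (A4), $T=\infty$ provided $\J$ does not increase $|u-e|$, which is true of Moreau's law.
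\end{thm}

Case (ii) cannot be removed in general, as an example in Section \ref{sec:app} shows. The three theorems rest on the following result.

\begin{thm}\label{thm:DI}
Let $G:\R^k\rightrightarrows\R^n$ be locally bounded, with nonempty convex values and a closed semialgebraic graph. Let $\phi$ be an $\R^k$-valued map, analytic near $x_0\in\R^n$. Let finitely many functions $\psi_j(x,v)$ be given, polynomial in $v\in\R^n$ with coefficients analytic near $x_0$.

Then there are $\epsilon>0$ and a Lipschitz curve $x:[0,\epsilon[\,\to\R^n$, analytic on $]0,\epsilon[$, such that
$$x(0)=x_0,\qquad\dot x(s)\in G\big(\phi(x(s))\big)\quad\text{for all }s\in\,]0,\epsilon[,$$
and each $\psi_j(x,\dot x)$ has a constant sign (positive, negative or zero) on $]0,\epsilon[$.
\end{thm}

The existence of a Lipschitz solution is classical. The new point is that one solution does not switch. For example, analytic vector fields glued along finitely many transversal analytic hypersurfaces admit, from every point, a Filippov solution that does not chatter for a short time. For linear complementarity systems, such solutions can be sought by Laplace transform \cite{HSW}.

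Our proof depends on deep theorems of M.~Aschenbrenner, L.~van den Dries and J.~van der Hoeven \cite{ADH,ADH2}, stated in Section \ref{sec:aux}. The closest use of these theorems that we know is by M.V.~Gasanov \cite{Ga}. He selects trajectories of polynomial systems on even-dimensional spheres through finitely many inequalities on derivatives, and then transfers them to a Hardy field. Subsection \ref{sub:semi} has the same general pattern.

\begin{rem}
The proofs are not constructive, and we claim neither uniqueness nor the convergence of a scheme. We do not use the convergence theorem of \cite{BL}. The identification of the impact law there (Subsection 3.2) bounds the square of a jump by the limit of the sums of squared discrete increments, and this bound can fail when the jump is spread over several time steps.
\end{rem}

Section \ref{sec:ex} deduces the mechanical theorems from Theorem \ref{thm:DI}, which is proved in Section \ref{sec:aux}. Section \ref{sec:app} treats systems of rough spheres.

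\section{Existence result}\label{sec:ex}

We prove Theorems \ref{thm:Moreau}, \ref{thm:alt} and \ref{thm:all} in seven steps. Assumption (A1) holds throughout, and (A2) is assumed except in Step 3.

\step{Step 1: A good direction}
The following is a frictional version of the ``good direction'' of \cite{BL}.

\begin{lem}\label{lem:good}
Let $t\geq0$ and $q\in Q(t)$. There is $e\in\R^d$ such that $\nu_i(e)-\mu_i|w_i(e)|\ge1$ at $(t,q)$ for all $i\in I(t,q)$, and
\begin{equation}\label{good}
\|r\|\le\langle e,R(r)\rangle\qquad\text{for all }r\in\K_{t',q'},
\end{equation}
whenever $(t',q')$ is close to $(t,q)$ and $q'\in Q(t')$.
\end{lem}

\begin{proof}
By (A2), the compact convex set $\{R(r):r\in\K_{t,q},\ \|r\|=1\}$ does not contain $0$. Separation gives $e$ with $\langle n_i,e\rangle>\mu_i|H_ie|$ for $i\in I(t,q)$. After multiplying $e$ by a large number, the first claim holds and $\langle n_i,e\rangle-\mu_i|H_ie|>1$. This last inequality persists nearby, where $I(t',q')\subset I(t,q)$, and it implies (\ref{good}).
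\end{proof}

We shall also use a dissipation inequality. Let $r\in\K_{t,q}$ satisfy
$\sum_i\big(\lambda_i\nu_i(u)+\langle\sigma_i,w_i(u)\rangle\big)\le0$, as is the case if $r\in\K_{t,q}(u)$. Then, for every $e\in\R^d$,
\begin{equation}\label{diss}
\begin{aligned}
\langle R(r),u-e\rangle&=\sum_i\Big(\lambda_i\big(\nu_i(u)-\nu_i(e)\big)+\langle\sigma_i,w_i(u)-w_i(e)\rangle\Big)\\
&\le-\sum_i\lambda_i\big(\nu_i(e)-\mu_i|w_i(e)|\big).
\end{aligned}
\end{equation}

\step{Step 2: Moreau's law is an impact law}
Results of the next type are well known, see \cite{AP,St}. We give a short proof using the reformulation of Coulomb's law in \cite{dSF}.

\begin{prop}\label{prop:impact}
For every state $(t,q,u^-)$, problem (\ref{Moreau}) has a solution. If $u^-$ is admissible, $u^+=u^-$ is one.
\end{prop}

\begin{proof}
For the second claim take $r=0$. For the first, let $e$ be given by Lemma \ref{lem:good} and let $L>|u^--e|^2/4$. For $r\in\K_{t,q}$ put
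$$u^+:=u^-+R(r),\qquad\Theta(r):=\big(\nu_i(u^+)+\mu_i|w_i(u^+)|,\ w_i(u^+)\big)_i .$$
Let $\Pi$ be the projection on $\K^L:=\{r\in\K_{t,q}:\|r\|\le L\}$. By Brouwer's theorem, $r\mapsto\Pi(r-\Theta(r))$ has a fixed point $r\in\K^L$. It satisfies $\langle\Theta(r),r'-r\rangle\ge0$ for all $r'\in\K^L$. Taking $r'=0$ gives
\begin{equation}\label{VI}
\sum_i\lambda_i\nu_i(u^+)+\sum_i\big(\mu_i\lambda_i|w_i(u^+)|+\langle\sigma_i,w_i(u^+)\rangle\big)\le0 .
\end{equation}
Thus (\ref{diss}) applies, and $\|r\|\le-\langle R(r),R(r)+u^--e\rangle\le|u^--e|^2/4<L$. Therefore $\langle\Theta(r),r''\rangle\ge0$ for every $r''\in\K_{t,q}$, which means that $\nu_i(u^+)\ge0$ for $i\in I(t,q)$. All the terms of the two sums in (\ref{VI}) are now nonnegative, so they vanish, and $r\in\K_{t,q}(u^+)$.
\end{proof}

The values of the constants $\partial_tg_i$ play no role in this proof. We may thus replace $\nu_i(u^+)$ by $\nu_i(u^+)+\varepsilon_i\min(\nu_i(u^-),0)$, which gives an impact law with restitution coefficients $\varepsilon_i\ge0$.

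\step{Step 3: A smooth phase or a shock}
We prove Theorem \ref{thm:alt}. Fix a state $(t_0,q_0,u_0)$ and work in an analytic chart of $\mathcal Q$. As in \cite{HP}, we parametrize the motion by the sum $s$ of the elapsed time and the normal impulses. For $(t,q,u)$ near the given state, with $q$ not necessarily in $Q(t)$, consider the pairs $(\tau,r)$ such that, for all $i$:
\begin{itemize}
\item[(a)] $\tau\ge0$, $\lambda_i\ge0$ and $\tau+\sum_j\lambda_j=1$;
\item[(b)] $|\sigma_i|\le\mu_i\lambda_i$ and $\langle\sigma_i,w_i\rangle=-\mu_i\lambda_i|w_i|$;
\item[(c)] $\lambda_i=0$ if $g_i>0$ or $\nu_i>0$;
\item[(d)] $\tau=0$ if $g_i<0$ and $\nu_i<0$.
\end{itemize}
For arbitrary values of the quantities $g_i,\nu_i,w_i$, these pairs form a convex set, bounded independently of those values. The set is nonempty: if $g_i<0$ and $\nu_i<0$ for some $i$, take $\lambda_i=1$ for one such $i$, and otherwise take $\tau=1$. The conditions are semialgebraic and closed in $(g_i,\nu_i,w_i,\tau,r)$, since (c) and (d) impose closed conditions over open sets.

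Let $x=(t,q,u,\rho)$, where the auxiliary variable $\rho$ is a primitive of $r$ starting from $0$. Let $\phi(x)$ list the values of $g_i,\nu_i,w_i,n_i,H_i,Bu,f$, and let $G$ assign to such a list the set of vectors
$$\big(\tau,\ \tau Bu,\ \tau f+R(r),\ r\big),\qquad(\tau,r)\text{ satisfying (a)--(d)}.$$
Theorem \ref{thm:DI} gives a solution $x(s)$ for which $\tau$ and $r$ are analytic on $]0,\epsilon[$, and
$$\tau,\quad\lambda_i,\quad g_i,\quad\nu_i,\quad|w_i|^2,\quad\langle n_i,du/ds\rangle$$
have constant signs there. We have $dg_i/ds=\tau\nu_i$. If $g_i$ were negative on $]0,\epsilon[$, it would be nondecreasing by (d), which contradicts $g_i\ge0$ at $s=0$. Hence $q\in Q(t)$ along the solution, and (b), (c) give $r\in\K_{t,q}(u)$.

Suppose that $\tau>0$. Then $s\mapsto t(s)$ is an analytic diffeomorphism from $]0,\epsilon[$ onto an interval $]t_0,t_1[$, and in the variable $t$
$$\dot q=Bu,\qquad\dot u=f+R(r/\tau),\qquad\int\|r/\tau\|\,dt=\int\|r\|\,ds\le\epsilon .$$
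This is a smooth phase, with reaction $r/\tau$. If instead $\tau\equiv0$, then $(t,q)$ is constant and $u(s)$ is a shock.

It remains to exclude $\tau\equiv0$ when (A3) holds and $u_0$ is admissible. In that case $du/ds=R(r)$, and (A3) provides an index $i$ with $\lambda_i>0$ and $d\nu_i/ds=\langle n_i,R(r)\rangle>0$ at one value of $s$. Since signs are constant, both inequalities hold on all of $]0,\epsilon[$. The contact $i$ is active, so $\nu_i\ge0$ at $s=0$, and hence $\nu_i>0$ for $s>0$. This contradicts (c). \qed

\step{Step 4: Shocks terminate}
\begin{prop}\label{prop:shock}
If no smooth phase starts from the state $(t,q,u)$, there is a shock starting from $u$ such that a smooth phase starts from its end.
\end{prop}

\begin{proof}
By Theorem \ref{thm:alt}, a shock starts from $u$. With $e$ as in Lemma \ref{lem:good}, inequality (\ref{diss}) gives $\frac d{ds}|v-e|^2\le-2$ along every shock. All shocks starting from $u$ therefore have length $S\le|u-e|^2/2$. They also have a common Lipschitz constant. By Zorn's lemma, one of them cannot be extended. No shock starts from its end, so a smooth phase does.
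\end{proof}

\step{Step 5: Momentum balance and variation of the velocity}
Fix $\J,q_0,u_0$. Call {\it motion} a regular pair on an interval $[0,T[$ which has the regularity and the initial values required in Theorem \ref{thm:all}, and satisfies (i) or (ii) at every time.

\begin{prop}\label{prop:BV}
A motion satisfies $du=f\,dt+R(r)\,dm$, with $m$ $\sigma$-finite, $r\in L^1_{\rm loc}(m)$ and $r(t)\in\K_{t,q(t)}$. If $\J$ is Moreau's law and (ii) never occurs, it solves (\ref{P}). If $0<T<\infty$ and $(q,u)$ is bounded, then $u$ has bounded variation on $[0,T[$.
\end{prop}

\begin{proof}
Let $Z$ be the set of times that are not interior to a smooth phase of the motion. It is closed in $[0,T[$. Each of its points is the left end of an open interval disjoint from $Z$, so $Z$ is countable.

The complement of $Z$ is covered by the interiors of countably many smooth phases. On it we can thus choose a Borel function $r(t)\in\K_{t,q(t)}(u(t))$ with $\dot u=f+R(r)$. For $t\in Z$, both (i) and (ii) give $u(t)-u(t^-)=R(r(t))$ with $r(t)$ in the closed convex cone $\K_{t,q(t)}$. For Moreau's law in case (i), we can take $r(t)\in\K_{t,q(t)}(u(t))$.

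Let $m$ be Lebesgue measure plus the counting measure of $Z$. Since $Z$ is countable, the restriction of $du$ to $Z$ is the sum of the jumps. Hence $R(r)\in L^1_{\rm loc}(m)$ and $du=f\,dt+R(r)\,dm$. By (\ref{good}), $r\in L^1_{\rm loc}(m)$. This proves the first two claims.

Under the hypotheses of the third, $q$ is Lipschitz and has a limit $q(T)\in Q(T)$, and $f$ is bounded along the motion. Apply Lemma \ref{lem:good} at $(T,q(T))$. For $t_1$ close to $T$ and $t_1<t<T$,
$$\int_{]t_1,t]}\|r\|\,dm\le\langle e,u(t)-u(t_1)\rangle-\int_{t_1}^t\langle e,f\rangle\,dt' .$$
The right side is bounded as $t\to T$, so $|du|$ has finite mass.
\end{proof}

\step{Step 6: A maximal motion}
Order the motions by extension, allowing the empty one with $T=0$. The union of a chain of motions is a motion, so there is a maximal one. Suppose that it has $T<\infty$ and is bounded. By Proposition \ref{prop:BV}, it has a limit state $(T,q(T),u(T^-))$; for $T=0$ we use $(0,q_0,u_0)$.

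If a smooth phase starts from an element of $\J(T,q(T),u(T^-))$, we choose this element as $u(T)$. Under (A3) this is always possible, by Theorem \ref{thm:alt}. Otherwise Proposition \ref{prop:shock} gives a value $u(T)$ satisfying (ii), from which a smooth phase starts. In both cases we attach the phase. At its interior times $u$ is continuous and admissible, so (i) holds. We have obtained a longer motion, which is a contradiction.

\step{Step 7: Energy estimate}
Assume (A4), and let $e=e(t,q(t))$ be the map appearing there. By (\ref{diss}), $\langle R(r),u-e\rangle\le0$ for $r\in\K_{t,q}(u)$. Hence shocks do not increase $|u-e|$. Neither does Moreau's law, because
$$|u^+-e|^2-|u^--e|^2=2\langle R(r),u^+-e\rangle-|R(r)|^2 .$$
Suppose that $\J$ does not increase $|u-e|$. The function $E:=1+|q|^2+|u-e|^2$ has locally bounded variation and nonpositive jumps. Outside the closed countable set $Z$ it is locally absolutely continuous, and (A4) gives $\dot E\le c_1(t)E$ there, with $c_1$ locally bounded. By Gronwall's lemma, $E$ is bounded on bounded intervals, so $T=\infty$.

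Theorem \ref{thm:all} is proved. Together with Propositions \ref{prop:impact} and \ref{prop:BV}, it gives Theorem \ref{thm:Moreau}. \qed

\section{Auxiliary results}\label{sec:aux}

We now prove Theorem \ref{thm:DI}. The notation of this section is independent of the mechanical one. We first state the results that we borrow.

A {\it Hardy field} is a field of germs at $+\infty$ of real functions of a variable $\tau$, closed under differentiation. Each of its elements eventually has a constant sign, and has a limit in $[-\infty,+\infty]$. Every Hardy field lies in a maximal one. If a Hardy field contains $\R$ and $s=ce^{-\tau}$, $c>0$, we may regard its elements as germs in $s$ at $0^+$. It is then closed under $d/ds$, and we call it a {\it Hardy field at $0^+$}.

A {\it pre-$H$-field} is an ordered differential field with a convex subring $\OO\ni1$, of maximal ideal $\mathfrak o$, such that
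\begin{equation}\label{preH}
a>\OO\ \Longrightarrow\ a'>0,\qquad\qquad a\in\OO,\ \ 0\ne b\in\mathfrak o\ \Longrightarrow\ a'\in\frac{b'}{b}\,\mathfrak o .
\end{equation}
Its derivation is {\it small} if it maps $\mathfrak o$ into $\mathfrak o$. The {\it $H$-closed fields} are particular pre-$H$-fields, namely the Liouville closed, $\omega$-free, newtonian $H$-fields of \cite{ADH}. They are real closed. We only need the following facts about them.
\begin{itemize}
\item[(F1)] Every pre-$H$-field embeds, as an ordered valued differential field, in an $H$-closed field \cite[Sections 10.5 and 14.5]{ADH}.
\item[(F2)] All $H$-closed fields with small derivation satisfy the same first-order sentences \cite[16.6.3]{ADH}. If $C$ is the constant field of one of them, its definable subsets of $C^k$ are semialgebraic over $C$ \cite[16.0.2]{ADH}. For one of them, $C$ is the field of real algebraic numbers: take the Newton--Liouville closure of $\mathbb Q(\tau,\log\tau,\log\log\tau,\dots)$ \cite[Section 14.5]{ADH}.
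\item[(F3)] Every maximal Hardy field is $H$-closed, with small derivation and constant field $\R$ \cite{ADH2}. If a finite system of differential polynomial equations and inequalities with real coefficients has a solution in such a field, it has one in a Hardy field of analytic germs containing $\R$ \cite[Corollary 6]{ADH2}.
\item[(F4)] If $H$ is a maximal Hardy field, every monic linear differential operator over $H[\mathrm i]$, where $\mathrm i^2=-1$, is a product of monic operators of order one over $H[\mathrm i]$ \cite[Corollary 9]{ADH2}.
\end{itemize}

The main geometric ingredient is the next lemma. The use of resolution of singularities to build vector fields adapted to given functions follows an idea of V.P.~Palamodov \cite{Pal}. We set $0\log0=0$.

\begin{lem}\label{lem:log}
Let $\mathcal P$ be a finite set of real polynomials on $\R^D$. There is $C>0$ such that, for every $z\in[-1,1]^D$, some $V\in\R^D$ satisfies
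\begin{equation}\label{log}
\big|\,dP(z)V+P(z)\log|P(z)|\,\big|\le C|P(z)|\qquad\text{for all }P\in\mathcal P .
\end{equation}
\end{lem}

\begin{proof}
We may discard the zero polynomial. Apply Hironaka's theorem, in the form \cite[Corollary 4.9]{BM}, to the product of the elements of $\mathcal P$. It gives an analytic manifold $M$ and a proper surjective analytic map $\pi:M\to\R^D$ with the following property. Near each point of $M$ there are coordinates $y$ in which $P\circ\pi=U_P(y)\,y^{\alpha_P}$ for all $P\in\mathcal P$, where $y^{\alpha_P}$ is a monomial and $U_P$ is analytic and nowhere zero.

The continuous vector field $Y=-\sum_jy_j\log|y_j|\,\partial_{y_j}$ satisfies $Y(y^\alpha)=-y^\alpha\log|y^\alpha|$. Writing $P$ for $P\circ\pi$, we get
$$Y(P)+P\log|P|=P\,\Big(\log|U_P|+\frac{Y(U_P)}{U_P}\Big).$$
The last factor is locally bounded. Cover the compact set $\pi^{-1}([-1,1]^D)$ by finitely many such charts, on each of which it is bounded. Then take $V=d\pi(Y)$ at any preimage of $z$.
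\end{proof}

\subsection{Semialgebraic inclusions}\label{sub:semi}

\begin{prop}\label{prop:semi}
Let $F:\R^n\rightrightarrows\R^n$ be locally bounded, with nonempty convex values and a closed semialgebraic graph. There is an analytic germ $x(s)$, with components in a Hardy field at $0^+$, such that $x(s)\to0$ and $\dot x(s)\in F(x(s))$.
\end{prop}

Let $\mathcal A:=\R[s,X_0,X_1,\dots]$, where each $X_j$ is a block of $n$ variables $X_{j,i}$. Let $\delta$ be the $\R$-linear derivation with $\delta s=s$ and $\delta X_j=X_{j+1}$. Thus $X_j$ stands for $(s\,d/ds)^jx$. We first find, at a single time $s$, a jet which satisfies the inclusion and along which finitely many polynomials vary like powers of $s$.

\begin{lem}\label{lem:jet}
Let $\mathcal P\subset\mathcal A$ be finite. There is $C>0$ such that, for every small $s>0$, there are real values of the $X_j$ and a real $\ell>0$ with $X_{0,i}^2\le s$ for all $i$, $X_1\in sF(X_0)$, and
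\begin{equation}\label{jet}
\big|\,\ell\,\delta P+P\log|P|\,\big|\le C|P|\qquad\text{for all }P\in\mathcal P .
\end{equation}
\end{lem}

\begin{proof}
Choose $k\ge1$ such that $\mathcal P$ involves only $s,X_0,\dots,X_{k-1}$. In the space of the variables $(s,X)=(s,X_0,\dots,X_k)$, apply Lemma \ref{lem:log} to $\mathcal P$ together with all the coordinate functions. The set $\mathcal V(s,X)$ of vectors $V=(V_s,V_0,\dots,V_k)$ satisfying (\ref{log}) is nonempty and convex, and has a closed graph. The components of $V$ are bounded by $1+C$.

Fix a small $s$ and put $L=\log(1/s)$. For $V\in\mathcal V(s,X)$, the number $\ell:=V_s/s$ lies in $[L-C,L+C]$. Let
$$\mathcal W(X):=\{(V_0,\dots,V_k)/\ell:\ V\in\mathcal V(s,X)\}.$$
This set is convex, as the image of a convex set under a perspective map. On the box $\mathcal B:=[-\sqrt s,\sqrt s\,]^n\times[-1,1]^{nk}$, define
$$\Phi(X):=\big\{(W_0-sw,\ X_1-sw,\ X_2-W_1,\ \dots,\ X_k-W_{k-1}):\ W\in\mathcal W(X),\ w\in F(X_0)\big\}.$$
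The map $\Phi$ has nonempty convex values and a compact graph.

For small $s$, it points strictly outward on every face of $\mathcal B$. Indeed, if $X_{0,i}=\pm\sqrt s$, then (\ref{log}) for this coordinate gives
$$\pm W_{0,i}\ge\sqrt s\ \frac{L/2-C}{L+C}\ge\frac{\sqrt s}3>s|w_i| .$$
On the faces $X_{j,i}=\pm1$, $j\ge1$, it suffices to note that $s|w_i|<1$ and that the components of $W$ are bounded by $(1+C)/(L-C)<1$.

Let $\Pi$ be the projection on $\mathcal B$. Kakutani's theorem, applied to $(X,\varphi)\mapsto\{\Pi(X-\varphi)\}\times\Phi(X)$ on the product of $\mathcal B$ with a large ball, gives $\varphi\in\Phi(X)$ with $X=\Pi(X-\varphi)$. The outward condition prevents $X$ from lying on a face, so $\varphi=0$. This means that $X_1=sw$ and $V_j=\ell X_{j+1}$ for $j<k$. Since $V_s=\ell s$, we get $dP\,V=\ell\,\delta P$ for $P\in\mathcal P$, and (\ref{log}) becomes (\ref{jet}). We set $X_j=0$ for $j>k$.
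\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:semi}]
{\bf 1) A solution in a pre-$H$-field.}
We look for an ordered field containing $\R$, a convex subring $\OO\supset\R$, and elements $s,X_{j,i},\ell$ of this field, satisfying the following first-order conditions. Elements of $\mathcal A$ are evaluated at $(s,X)$, and the graph of $F$ is given by a fixed quantifier-free formula.
\begin{itemize}
\item[(a)] $\ell>0$, $s>0$, $1/s\notin\OO$, $X_{0,i}^2\le s$, and $(X_0,X_1/s)\in\operatorname{graph}F$.
\item[(b)] For each $P\in\mathcal A$: if $P=0$, then $\delta P=0$.
\item[(c)] For each pair $P_1,P_2\in\mathcal A$: if $P_1P_2\ne0$, then $a:=P_1/P_2$ and $\theta:=\ell\,(\delta P_1/P_1-\delta P_2/P_2)$ satisfy
$$a\in\OO\ \Longrightarrow\ a\theta\in\OO,\qquad\qquad1/a\notin\OO\ \Longrightarrow\ \theta>\OO .$$
\end{itemize}
Finitely many of these conditions involve only a finite set $\mathcal P\subset\mathcal A$. Apply Lemma \ref{lem:jet} to $\mathcal P$ along a sequence $s\to0$. View the resulting sequences as elements of a nonprincipal ultrapower of $\R$, and let $\OO$ be the convex hull of $\R$. Then (a) holds, and (\ref{jet}) gives (b) for $P\in\mathcal P$. It also gives $|\theta+\log|a||\le2C$ for $P_1,P_2\in\mathcal P$, which implies (c). By the compactness theorem, all the conditions can be satisfied together.

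Let $K$ be the subfield generated over $\R$ by $s$ and the $X_{j,i}$, with the convex subring $\OO\cap K$. By (b), $\delta$ induces a derivation of $K$. Condition (c) says that $\ell\,\delta a\in\OO$ for $a\in\OO\cap K$, and that $\ell\,\delta b/b>\OO$ for every nonzero $b$ in the maximal ideal of $\OO\cap K$.

Set $a':=-\delta a$. Dividing the two relations gives the second axiom in (\ref{preH}). If $a>\OO\cap K$, taking $b=1/a$ gives $a'>0$. So $K$ is a pre-$H$-field, and the real numbers are constants in it. With $x=X_0$ and $w=X_1/s$, it contains a solution of
\begin{equation}\label{system}
s>0,\qquad s'=-s,\qquad x_i^2\le s,\qquad x'=-sw,\qquad(x,w)\in\operatorname{graph}F .
\end{equation}

\noindent{\bf 2) Transfer to a Hardy field.}
By (F1), $K$ lies in an $H$-closed field $K_1$. The second axiom in (\ref{preH}), with $b=s$, shows that $K_1$ has small derivation.

Write (\ref{system}) as $\Sigma(c)$, where $\Sigma$ has integer coefficients and $c$ lists the real coefficients in the description of $F$. Consider the field in (F2) whose constants are the real algebraic numbers. In it, the constant tuples $\tilde c$ for which $\Sigma(\tilde c)$ is solvable form a semialgebraic set. Real algebraic numbers are definable without parameters, so by Tarski's theorem this set is described by a quantifier-free formula $\chi$ of ordered rings, with integer coefficients.

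By (F2), the sentence ``for all constants $\tilde c$, $\Sigma(\tilde c)$ is solvable if and only if $\chi(\tilde c)$'' holds in every $H$-closed field with small derivation. Reading it in $K_1$, we see that $\chi(c)$ is true. Reading it in a maximal Hardy field and using (F3), we obtain a solution of (\ref{system}) in a Hardy field of analytic germs. There $s$ is a positive multiple of $e^{-\tau}$, $x\to0$, and $dx/ds=w\in F(x)$.
\end{proof}

\subsection{Linear systems over a Hardy field}

For $0<\epsilon\le1$ and $b\in\R$, let $E_b$ be the Banach space of continuous vector functions on $]0,\epsilon]$ with finite norm $\sup|\rho(s)|/s^b$. The next lemma solves linear systems with a loss of powers of $s$ that depends only on the size of the coefficients.

\begin{lem}\label{lem:linear}
Let $A(s)$ be a square matrix of size at most $n$, with entries in a Hardy field at $0^+$. Assume $A=O(s^{-a})$, $a\ge0$, and let $b\in\R$. For all small $\epsilon$ there is a linear map $E_b\to E_{b-na}$, $\rho\mapsto\eta$, with norm bounded independently of $\epsilon$, such that $\dot\eta=A\eta+\rho$.
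\end{lem}

\begin{proof}
We may assume that the size is $n$ and that the Hardy field $H$ is maximal. Let $\mathbb K=H[\mathrm i]$. The operator $\nabla=d/ds-A$ makes $\mathbb K^n$ a module over the ring of linear differential operators over $\mathbb K$. This ring is the same for the variables $s$ and $\tau$. A nonzero vector is annihilated by some nonzero operator, which by (F4) is a product of operators of order one. Applying the factors in turn, we find a nonzero vector annihilated by one of them. It spans a $\nabla$-stable line. Repeating the argument in the successive quotients gives a complete flag of $\nabla$-stable subspaces.

As $H$ is real closed, the Gram--Schmidt process yields a unitary matrix $U$ over $\mathbb K$ adapted to this flag. Then $\dot U-AU=-UT$ with $T$ upper triangular, and $\eta=U\theta$ transforms the equation into
$$\dot\theta=T\theta+U^*\rho .$$
Since $U^*\dot U$ is skew-Hermitian, $T+T^*=U^*(A+A^*)U$. Hence the off-diagonal entries of $T$ are $O(s^{-a})$.

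Consider now a scalar equation $\dot\theta=\beta\theta+\rho$ with $\beta\in\mathbb K$ and $|\rho|\le s^{b'}$. The germ $\operatorname{Re}\beta-(b'+\frac12)/s$ belongs to $H$, so it has a constant sign on $]0,\epsilon]$ for small $\epsilon$. If it is nonpositive, put $s_*=0$, and otherwise put $s_*=\epsilon$. Let
$$\theta(s):=\int_{s_*}^s\exp\Big(\int_y^s\beta\Big)\rho(y)\,dy .$$
In both cases the exponential has modulus at most $(s/y)^{b'+1/2}$ on the range of integration. Therefore $|\theta(s)|\le s^{b'+1/2}\int_0^1y^{-1/2}dy\le2s^{b'}$.

We solve the triangular system from the last row to the first, losing a factor $s^{-a}$ at each substitution. The real part of $U\theta$ is the required solution.
\end{proof}

\subsection{Analytic inclusions (Theorem \ref{thm:DI})}

We solve the inclusion with $\phi$ replaced by its Taylor polynomials, and then correct one of these solutions. We may assume $x_0=0$.

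\medskip\noindent{\bf 1) Approximate solutions.}
Let $\phi_N$ be the Taylor polynomial of degree $N$ of $\phi$ at $0$. Proposition \ref{prop:semi}, applied to $G\circ\phi_N$, gives an analytic germ $x_N$ with components in a Hardy field $H_N$ at $0^+$. Its derivative is bounded, so $x_N=O(s)$. Put $\gamma_N:=(s,x_N,\dot x_N)$.

Fix a nonprincipal ultrafilter on the integers. ``Almost all $N$'' will refer to it. Estimates are understood for small $s$. Their constants and their ranges of validity may depend on $N$, but their exponents will not.

A closed semialgebraic set is a finite union of sets defined by finitely many non-strict polynomial inequalities \cite[Theorem 2.7.2]{BCR}. Decompose the graph of $G$ in this way. Each germ $(\phi_N(x_N),\dot x_N)$ stays in one of the pieces, since its components belong to $H_N$. For almost all $N$ it is the same piece, say $\{P_1\ge0,\dots,P_M\ge0\}$. The functions $\chi_j(x,v):=P_j(\phi(x),v)$ then satisfy
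\begin{equation}\label{approx}
\chi_j\circ\gamma_N\ge-O(s^{N+1}).
\end{equation}
It suffices to construct a curve along which the $\chi_j$ are nonnegative and the $\psi_j$ have constant signs.

\medskip\noindent{\bf 2) The ideal of negligible functions.}
Let $\mathcal R_0=\R\{s,x\}$ be the ring of convergent power series, and $\mathcal R=\mathcal R_0[v]$. Elements of $\mathcal R$ are bounded along each $\gamma_N$. Define the ideals
$$\pp:=\{\psi\in\mathcal R:\ \text{for every integer }a\geq0,\ \ \psi\circ\gamma_N=O(s^a)\text{ for almost all }N\},\qquad\pp_0:=\pp\cap\mathcal R_0 .$$
Let $\psi^{[a]}$ be the truncation of $\psi$ at degree $a$ in $(s,x)$. Then $\psi^{[a]}\circ\gamma_N$ belongs to $H_N$ and differs from $\psi\circ\gamma_N$ by $O(s^{a+1})$. So if $\psi\circ\gamma_N$ is not $O(s^a)$, its quotient by $s^a$ tends to $+\infty$ or to $-\infty$. Consequently,
\begin{equation}\label{lower}
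\psi\notin\pp\quad\Longrightarrow\quad\text{there is $a$ such that }|\psi\circ\gamma_N|\ge s^a\text{ for almost all }N .
\end{equation}
It follows that $\pp$ and $\pp_0$ are prime.

For $\psi\in\mathcal R_0$ put $\mathcal D\psi:=\partial_s\psi+\partial_x\psi\,v$. We claim that
\begin{equation}\label{Dp}
\mathcal D\pp_0\subset\pp .
\end{equation}
Let $\psi\in\pp_0$ and $a\ge0$. For almost all $N$, the germ $y=\psi^{[a]}\circ\gamma_N\in H_N$ is $O(s^{a+1})$. The limit of $\dot y/s^a$ exists, and it is finite by l'H\^opital's rule. Since $(\mathcal D\psi)\circ\gamma_N=\dot y+O(s^a)$, the claim follows.

\medskip\noindent{\bf 3) Independent equations for $\pp$.}
We use the Jacobian criterion. It states that a prime ideal of $\R\{s,x\}$, or of a polynomial ring over a field of characteristic zero, contains elements which generate it after localization at this ideal, and whose Jacobian matrix has independent rows modulo this ideal. See \cite{Pl} and \cite[Section 30]{Ma}. For the zero ideal the family is empty.

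Let $\alpha=(\alpha_1,\dots,\alpha_{k_1})$ be such a family for $\pp_0$. By (\ref{Dp}), the column $\partial_s\alpha$ is a combination of the columns of $\partial_x\alpha$ modulo $\pp$. So there is a set $J$ of $k_1$ indices with
$$\Delta_1:=\det(\partial\alpha/\partial x_J)\notin\pp .$$
Let $K_0$ be the fraction field of $\mathcal R_0/\pp_0$. The image of $\pp$ generates a prime ideal of $K_0[v]$, whose preimage in $\mathcal R$ is $\pp$. Apply the criterion to it and clear denominators. We get $\beta=(\beta_1,\dots,\beta_{k_2})$ in $\pp$ and a set $L$ of $k_2$ indices with
$$\Delta_2:=\det(\partial\beta/\partial v_L)\notin\pp,$$
such that the components of $\Psi:=(\alpha,\beta)$ generate $\pp\mathcal R_\pp$.

Let $\mathcal S$ be the finite set formed by the $\chi_j$, the $\psi_j$ and the $\mathcal D\alpha_j$. There is $\Delta_0\notin\pp$ such that
\begin{equation}\label{gen}
\Delta_0\,\psi\in(\alpha,\beta)\mathcal R\qquad\text{for all }\psi\in\mathcal S\cap\pp .
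\end{equation}
By (\ref{lower}), there is an integer $a\geq1$ such that, for almost all $N$,
\begin{equation}\label{nonflat}
|\psi\circ\gamma_N|\ge s^a\qquad\text{for all }\psi\in\{\Delta_0,\Delta_1,\Delta_2,\Delta_1\Delta_2\}\cup(\mathcal S\setminus\pp).
\end{equation}
Set $b:=(n+2)a+1$. We now fix one $N\ge a$ for which (\ref{approx}) and (\ref{nonflat}) hold and $\Psi\circ\gamma_N=O(s^{2b})$.

\medskip\noindent{\bf 4) Correction of the curve.}
We look for $\gamma=(s,x,v)=\gamma_N+\xi$, with $\xi=(\eta,\zeta)$. Here $\eta$ is the correction of $x_{J^c}$ and $\zeta$ is the correction of $(x_J,v_L)$. The coordinates $s$ and $v_{L^c}$ are unchanged. We impose $\dot x_{J^c}=v_{J^c}$ and $\Psi\circ\gamma=0$, that is,
\begin{equation}\label{DAE}
\dot\eta=A_0\zeta,\qquad\Psi(\gamma_N+\xi)=0,
\end{equation}
where $A_0$ is a constant matrix with entries $0$ and $1$.

Let $A_1$ and $A_2$ be the Jacobian matrices of $\Psi^{[2b]}$ with respect to $\eta$ and $\zeta$, evaluated along $\gamma_N$. Their entries are bounded elements of $H_N$. Since $\alpha$ does not depend on $v$, we have $\det A_2=(\Delta_1\Delta_2)\circ\gamma_N+O(s^{2b})$. Hence $A_2^{-1}=O(s^{-a})$. Define $\rho$ by
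$$\Psi(\gamma_N+\xi)=A_1\eta+A_2\zeta-\rho(s,\xi).$$
By Taylor's formula, for $|\xi|,|\tilde\xi|\le s^b$,
\begin{equation}\label{rho}
|\rho(s,\xi)|\le cs^{2b},\qquad|\rho(s,\xi)-\rho(s,\tilde\xi)|\le cs^b|\xi-\tilde\xi| .
\end{equation}
System (\ref{DAE}) is equivalent to
$$\dot\eta=-A_0A_2^{-1}A_1\eta+A_0A_2^{-1}\rho,\qquad\zeta=A_2^{-1}(\rho-A_1\eta).$$
For a given function $\rho\in E_{2b-1}$, Lemma \ref{lem:linear} solves these linear equations with a total loss of $(n+2)a=b-1$ powers of $s$. This defines a linear map $\mathcal T:E_{2b-1}\to E_b$, $\rho\mapsto\xi$, whose norm is bounded independently of small $\epsilon$.

By (\ref{rho}), the map $\xi\mapsto\rho(\cdot,\xi)$ sends the unit ball of $E_b$ into the ball of radius $c\epsilon$ of $E_{2b-1}$, with Lipschitz constant at most $c\epsilon$. For small $\epsilon$, the map $\xi\mapsto\mathcal T\rho(\cdot,\xi)$ is thus a contraction of the unit ball of $E_b$. Its fixed point solves (\ref{DAE}), and $|\xi|\le s^b$.

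\medskip\noindent{\bf 5) End of the proof.}
Since $b>a$, after decreasing $\epsilon$, each function in (\ref{nonflat}) has along $\gamma$ the same nonzero sign as along $\gamma_N$. In particular $\partial_\zeta\Psi$ is invertible along $\gamma$. By the implicit function theorem, the continuous function $\zeta$ is locally an analytic function of $(s,\eta)$. So $\eta$ solves an analytic differential equation, and $\gamma$ is analytic on $]0,\epsilon[$.

By (\ref{gen}), every element of $\mathcal S\cap\pp$ vanishes along $\gamma$. By (\ref{Dp}), this includes $\mathcal D\alpha=\partial_s\alpha+\partial_x\alpha\,v$. Differentiating $\alpha(s,x(s))=0$ and subtracting, we get $\partial_x\alpha\,(\dot x-v)=0$. Since $\dot x_{J^c}=v_{J^c}$ and $\Delta_1\ne0$ along $\gamma$, we conclude that $\dot x=v$. In particular $x$ is Lipschitz, and it tends to $0$ with $s$.

Each $\chi_j$ either lies in $\pp$ and vanishes along $\gamma$, or is positive along $\gamma$ by (\ref{approx}), (\ref{nonflat}) and $N\geq a$. Hence $\dot x\in G(\phi(x))$. Likewise each $\psi_j$ vanishes identically or nowhere along $\gamma$. Theorem \ref{thm:DI} is proved. \qed

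\section{Application to the modelling of rough spheres}\label{sec:app}

\head{The continuous model}
We add rotation and friction to the system of spheres considered in \cite{BL}. There are $N$ spheres in $\R^3$. Sphere $i$ has center $q_i$, radius $a_i$, mass $m_i$, scalar moment of inertia $J_i$, velocity $v_i$ and angular velocity $\omega_i$. We set $u=(\sqrt{m_i}\,v_i,\sqrt{J_i}\,\omega_i)_i$. Let $e_{ij}=(q_j-q_i)/|q_j-q_i|$ and let $\Pi_{ij}$ be the projection on $e_{ij}^\perp$. The gap and the slip velocity of a pair are
$$g_{ij}=|q_j-q_i|-a_i-a_j,\qquad w_{ij}=\Pi_{ij}(v_j-v_i)-(a_i\omega_i+a_j\omega_j)\times e_{ij}.$$
We may also include a floor through the origin, with unit normal $e_0$ and tangential projection $\Pi_0$:
$$g_{0i}=\langle q_i,e_0\rangle-a_i,\qquad w_{0i}=\Pi_0v_i-a_i\,\omega_i\times e_0 .$$
Each contact has its own friction coefficient. The forces and torques are analytic, and grow at most linearly in $(q,u)$, locally uniformly in time. Gravity is the basic example.

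\begin{thm}
For all friction coefficients and all initial data without overlap, this system has a regular motion on $[0,\infty[$ as in Theorem \ref{thm:all}, with $\J$ equal to Moreau's law.

There is $\mu_*>0$, depending only on $N$ and on the $a_i,m_i,J_i$, such that Problem (\ref{P}) has a regular solution on $[0,\infty[$ when all friction coefficients are at most $\mu_*$. For identical homogeneous spheres one can take $\mu_*=N^{-3/2}/3$.
\end{thm}

\begin{proof}
Assumption (A1) is clear, and (A4) holds with $e=0$. To check (A2), let $e$ be the velocity given by $v_i=q_i+Ke_0$ and $\omega_i=0$. At a closed contact between two spheres, its normal velocity is $a_i+a_j$ and its slip velocity is zero. At a closed contact with the floor, its normal velocity is $a_i+K$ and its slip velocity has norm at most $|q_i|$. For large $K$ we get $\langle e,R(r)\rangle>0$ for all nonzero $r\in\K_{t,q}$. So Theorem \ref{thm:all} applies.

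Next we check (\ref{triangle}). For each connected cluster of touching spheres, let $c$ be one of its contact points with the floor if there is one, and one of its centers otherwise. Let $e$ be given by $v_i=q_i-c$ and $\omega_i=0$. Its normal velocity at each closed contact is $a_i+a_j$ or $a_i$, and $|q_i-c|\le2\sum_ja_j$. Taking the scalar product of $e$ with the total normal reaction yields (\ref{triangle}), with $\gamma$ independent of $q$. Then (\ref{small}) gives $\mu_*$, and Theorem \ref{thm:Moreau} applies.

For identical homogeneous spheres, normalize $a_i=m_i=1$ and $J_i=2/5$. Then $|n|^2=2$ and $|H|^2=7$ for a pair, while $|n|^2=1$ and $|H|^2=7/2$ for the floor. So $\kappa^2=7/2$. At closed contacts $\langle n,e\rangle\ge|n|$, so any upper bound for $|e|$ can serve as $\gamma$. The spheres of a cluster can be numbered so that the $k$-th center is within distance $2k-1$ of $c$. Hence $|e|^2\le\sum_{k\le N}(2k-1)^2\le4N^3/3$, and we can take $\kappa\gamma=\sqrt{14/3}\,N^{3/2}<3N^{3/2}$.
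\end{proof}

\head{An example where a shock is needed}
We end by showing that (A3) cannot be replaced by (A2) in Theorem \ref{thm:Moreau}. Take $\mathcal Q=\R^4$, $B=\mathrm{Id}$, and vectors $n_1,n_2,n_3,b$ with the positive definite Gram matrix
$$\begin{pmatrix}6&-1&2&3\\-1&2&0&-1\\2&0&1&1\\3&-1&1&3\end{pmatrix}.$$
Let $g_i=\langle n_i,q\rangle$, $w_1=\langle b,u\rangle$, $\mu_1=2$ and $\mu_2=\mu_3=0$. Let $f$ be constant, orthogonal to $n_2,n_3,b$, with $\langle n_1,f\rangle=-1$. Assumptions (A1), (A2) and (A4) hold. With $y:=\sigma_1+2\lambda_1\in[0,4\lambda_1]$ and $z:=y+\lambda_3$, a reaction changes $(\nu_1,\nu_2,\nu_3,w_1)$ by
$$\big(y+2z-\lambda_2,\quad\lambda_1+2\lambda_2-y,\quad z,\quad2y+z-3\lambda_1-\lambda_2\big).$$

Start from $q_0=0$ with $(\nu_1,\nu_2,\nu_3,w_1)=(-1,-3,-1,4)$, and consider any solution of (\ref{Moreau}). The third contact gives $z=\max(1,y)$. If $\lambda_1=0$, then $y=0$, $z=1$ and $\lambda_2\ge3/2$, so $\nu_1^+<0$, which is excluded. Thus $\nu_1^+=0$ and $\lambda_2=y+2z-1>0$. Then $\nu_2^+=0$ gives $\lambda_1=5-y-4z\le1$, and $w_1^+=5+y-z-3\lambda_1\ge1$. Coulomb's law forces $y=0$. The only possible outcome is therefore $(0,0,0,1)$.

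Suppose that (\ref{P}) had a solution. For small $t>0$ it would have $w_1>0$, hence $y=0$. Then $d\nu_3=\lambda_3\,dm$ and $\lambda_3\nu_3=0$, so that $\nu_3(t)^2\le2\int_{]0,t]}\nu_3\,d\nu_3=0$ and $\lambda_3=0$. It follows that $d\nu_1=-dt-\lambda_2\,dm$, and $g_1$ becomes negative. So (\ref{P}) has no solution, and case (ii) of Theorem \ref{thm:all} must occur at $t=0$.

\end{document}
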